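# Critical Triggering and the Two Exponents of the Unified Scaling Law for Earthquakes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unified scaling law for earthquake interoccurrence times, with its double power laws in times and in rates, is derived from the space-time ETAS model as the branching ratio tends to one. No distribution of rates is assumed. Let $b$, $a$ and $1+\theta$ be the Gutenberg-Richter, productivity and Omori exponents, with $1<b/a<2$ and $1-a/b<\theta<1$. We prove that the collapse in magnitude threshold and cell size becomes exact, and that the short-time exponent is $2-b/a$. A second power law holds at long times if and only if $\theta<b/a-1$. Its exponent solves an equation in gamma functions and lies between $2$ and $1+b/a$.

---

Seismicity is scale invariant in size, space and time. The number of events above a magnitude $m_c$ falls as $10^{-bm_c}$, epicenters occupy a set of fractal dimension $d_f$, and aftershock rates decay as a power of time. These facts are often read as signs of a nearly critical crust.

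Bak, Christensen, Danon and Scanlon [1] connected the three laws through the time $\tau$ between consecutive earthquakes. They covered a region with cells of size $L$, measured $\tau$ in each cell for the events above $m_c$, and pooled the results. The density collapses as
$$D(\tau)\simeq \tau_0^{-1}F(\tau/\tau_0),\qquad \tau_0\propto 10^{bm_c}/L^{d_f}.\tag{1}$$
Corral [2] found that $F$ has two power-law regimes, and traced them to fluctuations of the local rate $r$. He took from the data a scaling form for the local distributions, and a density of rates behaving as $r^{\alpha-1}$ for small $r$ and as $r^{-\beta-1}$ for large $r$. From these he obtained
$$F(x)\propto x^{-(2-\beta)}\ \ (x\ll1),\qquad F(x)\propto x^{-(2+\alpha)}\ \ (x\gg1).\tag{2}$$
The argument does not explain why the rates have this distribution, or what determines $\alpha$ and $\beta$.

Later work questioned the universality of the law [3,4] and related its spatial scaling to multifractality [5]. The main explanation relies on the epidemic-type aftershock sequence (ETAS) model [6]. Saichev and Sornette obtained from it an approximate law for one region, and recovered the pooled law by averaging over a prescribed distribution of regional rates [7]; the nonlinear equations were studied further in Ref. [8]. They also identified $\beta$ with $b/a$, where $a$ is the productivity exponent [9]. The closest exact result is their solution for an exponential memory kernel, without space or threshold [10]. It has two intermediate power laws, with exponents $2-\beta$ and $\beta$. The second is smaller than 2, whereas the value reported in Ref. [2] is 2.2.

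We will show that the nearly critical ETAS model, with its Omori kernel, produces the collapse (1), the two-sided power law of the rates, and both exponents in Eq. (2). The exponent $\alpha$ is generated by the triggering itself and needs no broad distribution of regional rates.

Several ingredients have precedents. Nearly critical Hawkes processes were linked to fractional Riccati equations in Ref. [11]. Sornette [12] obtained heuristically the fractional balance, the decay $t^{-\theta/(\beta-1)}$ and the threshold $\theta=\beta-1$ that appear below, in a study of whether the exactly critical process exists. Chen and Véron [13] found the corresponding range of singular solutions for the fractional Laplacian. For the Volterra square-root process, which has a quadratic nonlinearity, an atom at zero was established in Ref. [14], and an indicial root governing the boundary behavior appears in Ref. [15].

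Let us define the model. Background events form a Poisson process of rate $\omega$. Magnitudes are independent, and a fraction $Q=10^{-b(m_c-m_0)}$ of them exceeds $m_c\ge m_0$. An event of magnitude $m$ has a Poisson number of direct aftershocks with mean $k=k_010^{a(m-m_0)}$. Their delays have density $\theta c^\theta(t+c)^{-1-\theta}$. Thus $k$ has a Pareto distribution of index $\beta=b/a$, and the branching ratio is $n=\mathbb Ek=k_0\beta/(\beta-1)<1$. We consider the stationary process and assume throughout that
$$1<\beta<2,\qquad 1-1/\beta<\theta<1.\tag{3}$$

Epicenters lie on a fault set carrying a probability measure $\mathcal H$. Background events have spatial distribution $\nu$. The direct aftershocks of an event of magnitude $m$ at $y$ have distribution $P_m(y,\cdot)$. We require only that the densities of $\nu$ and $P_m$ with respect to $\mathcal H$ lie between two positive constants. This holds for the usual power-law kernels normalized on a bounded fault set. The mean kernel $P=\mathbb E[kP_m]/n$ then has a unique stationary distribution $\pi$.

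Let $M$ be the number of cells of positive measure, and give a cell $\mathcal C$ the weight $w=M\pi(\mathcal C)$. We assume that the weights stay between two positive constants and that their distribution converges. Averages over the limit are written $\langle\cdot\rangle$, so $\langle w\rangle=1$. The assumption is automatic for fixed $L$. It also holds as $L\to0$ for a self-similar set built on nested grids with uniform $\mathcal H$. In that case $M\propto L^{-d_f}$, and $w$ is the cell average of $d\pi/d\mathcal H$, which converges by the martingale convergence theorem. For symmetric kernels on such a set, $w\equiv1$ at every grid size.

Near criticality, large cascades have a characteristic duration $T$ and size $N$ [16]. We normalize them as
$$T=c\Big[\frac{\Gamma(1-\theta)}{1-n}\Big]^{1/\theta},\qquad N=\frac1{(1-n)\eta},\qquad \eta=\Big[\frac{1-n}{\beta\,\Gamma(-\beta)k_0^\beta}\Big]^{1/(\beta-1)},$$
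and put
$$g=\omega T\eta,\qquad \tau_0=\frac{MT}{NQ}.\tag{4}$$
The mean recorded rate per cell is $g/\tau_0$. When $M\propto L^{-d_f}$, the time $\tau_0$ has exactly the form in Eq. (1).

We let $n\to1$ at any fixed $g>0$. The threshold and the cell size may vary with $n$, provided that $\tau_0/T\to0$. This says that a cascade of size $N$ leaves many recorded events in a cell. The rate $r$ is measured as in Ref. [2]: it is the count in a uniformly chosen cell during a time $\Delta t$, divided by $\Delta t$. We allow any $\Delta t$ with $\tau_0/\Delta t\to0$ and $\Delta t/T\to0$.

Let $K$ be the Mittag-Leffler density, with Laplace transform $1/(1+s^\theta)$, and let $*$ denote convolution on $(0,\infty)$. We will see that for each $x>0$ the equation
$$v_x=xK-K*v_x^\beta\tag{5}$$
has a unique nonnegative solution. Set $H(x)=\int_0^\infty v_x\,dt$. Below, $\asymp$ means that a ratio stays between two positive constants, and $C$ is a constant that may change from line to line. Our results are the following.

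(i) In the limit, $r\tau_0$ converges in distribution to a variable $R$, and $\tau/\tau_0$ converges in distribution to a variable with density $F$, where
$$\mathbb Ee^{-xR}=\big\langle e^{-gH(wx)}\big\rangle,\qquad F(x)=g^{-1}\,\mathbb E\big[R^2e^{-xR}\big].\tag{6}$$
These limits do not depend on $m_c$ or $\Delta t$. They depend on the cells only through the distribution of $w$.

(ii) With $A=\langle w^\beta\rangle\int_0^\infty K^\beta dt$,
$$F(x)\sim\beta(\beta-1)A\,x^{\beta-2}\ \ (x\to0),\qquad \Pr(R>s)\sim\frac{gA\,s^{-\beta}}{|\Gamma(1-\beta)|}\ \ (s\to\infty).\tag{7}$$

(iii) If $\theta\ge\beta-1$, then $F$ decays faster than any power. If $\theta<\beta-1$, then $\Pr(R=0)>0$ and
$$F(x)\asymp x^{-2-\alpha}\ \ (x\to\infty),\qquad \Pr(0<R\le s)\asymp s^\alpha\ \ (s\to0).\tag{8}$$
The exponent is $\alpha=z_1/z_0-1$, where $z_0,z_1\in(0,\theta)$ are determined by
$$z_0=\frac{\beta\theta}{\beta-1}-1,\qquad \Lambda(z_1)=\beta\Lambda(z_0),\qquad \Lambda(z)=\frac{z\,\Gamma(\theta-z)}{\Gamma(1-z)}.\tag{9}$$

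We start the derivation with the mean response to one event. From now on $t$ is measured in units of $T$, and $\phi$ is the delay density in these units. Define the probability density
$$K_n=(1-n)\sum_{j\ge1}n^{j-1}\phi^{*j},\qquad \hat K_n=\frac{1-n}{1/\hat\phi-n}.$$
For the Omori density, $(1/\hat\phi(s)-1)/(1-n)\to s^\theta$. This ratio is also at least $s^\theta/C$ for all $s$ and $n$, because $1/\hat\phi-1$ is a positive function of $cs/T$ that grows with power $\theta$ near zero and linearly at infinity. Hence $\hat K_n\to\hat K$ and $\hat K_n(s)\le C\min(s^{-\theta},1)$.

Moreover, $K_n$ is decreasing. Indeed, a nonzero function is a Stieltjes function exactly when its reciprocal is a complete Bernstein function [17]. As $\phi$ is completely monotone, $1/\hat\phi$ is a complete Bernstein function with value 1 at zero. Then $1/\hat\phi-n$ is also a complete Bernstein function, so $K_n$ is completely monotone. It follows that $tK_n(t)\le C\hat K_n(1/t)$, and that $K_n\to K$ pointwise. Therefore
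$$K_n(t)\le C\min(t^{\theta-1},t^{-1}),\qquad K_n\to K\ \text{ in }L^1\cap L^\beta.\tag{10}$$
Convergence in $L^1$ is Scheffé's lemma. Convergence in $L^\beta$ is by domination, since condition (3) says that $\beta(1-\theta)<1$.

Next we compute the probability of an empty window, with the generating-function method of Ref. [7]. Fix a cell $\mathcal C$ and a window of length $\varepsilon$. Mark each event above $m_c$ in that cell and window independently with probability $\zeta$. We claim that along any sequence with $n\to1$, $\varepsilon\to0$ and $x_n\equiv NQ\zeta\varepsilon\pi(\mathcal C)\to x>0$,
$$\Pr(\text{no marked event})\to e^{-gH(x)}.\tag{11}$$

Consider an event at $y$ that occurs a time $t$ before the end of the window. Let $u(t,y)$ be the probability that it, or one of its descendants, is marked. The left side of Eq. (11) equals $\exp(-g\eta^{-1}\int\nu u\,dt)$. Put $v_m=\eta^{-1}\phi*P_mu$ and $\Psi(z)=e^{-z}-1+z$. Given $m$, the probability that no descendant is marked is $e^{-k\eta v_m}$. Averaging over $m$ gives the exact equation
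$$u=n\,\phi*Pu+N^{-1}(\sigma-\psi),$$
where
$$\sigma=N\zeta\,\mathbf 1_{\{t\le\varepsilon,\ y\in\mathcal C\}}\,\mathbb E[e^{-k\eta v_m};\,m>m_c],\qquad \psi=N\,\mathbb E\Psi(k\eta v_m)\ge0 .$$
All terms are bounded and $n<1$, so we may iterate:
$$v_m=(1-n)\sum_{j\ge1}n^{j-1}\phi^{*j}*P_mP^{j-1}(\sigma-\psi).\tag{12}$$

By Doeblin's theorem and the bounds on the kernels, there is a $\gamma<1$ such that the densities of $P_mP^{j-1}(y,\cdot)$ and $\nu P^{j-1}$ with respect to $\pi$ differ from 1 by at most $C\gamma^j$. Write $\bar\sigma=\pi\sigma$, $\bar\psi=\pi\psi$ and
$$\bar v=K_n*(\bar\sigma-\bar\psi)=\eta^{-1}\phi*\pi u\ge0.$$
Equation (12) gives, uniformly in $m$ and $y$,
$$v_m\le CK_n*\bar\sigma,\qquad |v_m-\bar v|\le e_n\equiv C\tilde K_n*(\bar\sigma+\bar\psi).\tag{13}$$
Here $\tilde K_n$ is the series for $K_n$ with an extra factor $\gamma^j$ in each term. Since $\tilde K_n\le K_n$ and $\int\tilde K_n=O(1-n)$, it tends to zero in $L^1\cap L^\beta$.

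The source $\bar\sigma$ is supported on $[0,\varepsilon]$ and is at most $x_n/\varepsilon$. By Eqs. (10) and (13), $v_m\le C\varepsilon^{\theta-1}$ on that interval. Also $\eta\,\mathbb E[k\,|\,m>m_c]\le C(NQ)^{-1/\beta}$ and $NQ\ge x_n/\varepsilon$. Using $1-e^{-z}\le z$, we get
$$0\le x_n-\int\bar\sigma\,dt\le C\varepsilon^{\theta-1+1/\beta}\to0.\tag{14}$$
So the source concentrates into a mass $x$ at the origin, and $K_n*\bar\sigma\to xK$ in $L^1\cap L^\beta$.

For the nonlinear term, our choice of $N$ and $\eta$ gives, for any number $v\ge0$,
$$N\,\mathbb E\Psi(k\eta v)=\frac1{\Gamma(-\beta)}\int_{k_0\eta}^\infty\Psi(zv)\,z^{-\beta-1}dz.\tag{15}$$
This function increases with $v$, is at most $v^\beta$, and tends to $v^\beta$ locally uniformly. Thus $\bar\psi\le C(K_n*\bar\sigma)^\beta$, and the right side converges in $L^1$. In particular, $\bar\psi$ is bounded in $L^1$ and has uniformly small tails. Young's inequality then gives $e_n\to0$ in $L^1\cap L^\beta$. By Eq. (10) and the Kolmogorov-Riesz criterion, the functions $K_n*\bar\psi$, and hence $\bar v$, are relatively compact in the same space.

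Take a subsequence along which $\bar v\to v$ and $e_n\to0$, in norm and almost everywhere. Equations (13) and (15) give $\bar\psi\to v^\beta$ almost everywhere, and in $L^1$ by domination. Hence $v$ solves Eq. (5). This proves existence. Uniqueness is shown below, independently of Eq. (11), so the whole sequence converges. Lastly,
$$\eta^{-1}\!\int\nu u\,dt=(1-n)\sum_{j\ge0}n^j\!\int\nu P^j(\sigma-\psi)\,dt=\int\bar v\,dt+O(1-n)\to H(x),$$
which proves Eq. (11).

Both parts of (i) follow from this formula. It holds along arbitrary sequences of cells, so we may average it over cells. First take $\varepsilon=\Delta t/T$ and $\zeta=1-e^{-x\tau_0/\Delta t}$. Then $x_n\sim wx$, and the probability of no marked event is $\mathbb Ee^{-xr\tau_0}$. As $0\le H(x)\le x$, the continuity theorem gives the first part of Eq. (6). The same argument for a single cell shows that $e^{-gH}$ is a Laplace transform, so $H$ is smooth and concave.

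Now take $\zeta=1$ and $\varepsilon=x\tau_0/T$. For a stationary process of rate $\mu$, the probability that a window of length $s$ is occupied is $\mu\int_0^s\Pr(\tau>s')\,ds'$ [18]. Cells enter the pooled distribution in proportion to their rates, and these add up to $Mg/\tau_0$. Therefore
$$\int_0^x\Pr(\tau>s\tau_0)\,ds\to g^{-1}\big(1-\mathbb Ee^{-xR}\big).$$
Both sides are concave in $x$, so the derivatives converge too:
$$\Pr(\tau>x\tau_0)\to\big\langle wH'(wx)\,e^{-gH(wx)}\big\rangle=\int_x^\infty F(s)\,ds.\tag{16}$$
The next paragraph shows that $\mathbb ER=g$, so $F$ is normalized. The second part of Eq. (6) is Corral's mixture formula with an exponential local law, obtained here as a consequence of the dynamics.

The short-time behavior comes from small $x$. Equation (5) implies $xK-x^\beta K*K^\beta\le v_x\le xK$. Integrating Eq. (5) and using dominated convergence,
$$x-H(x)=\int_0^\infty v_x^\beta\,dt\sim x^\beta\int_0^\infty K^\beta dt .$$
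Since $\beta<2$, this gives $\mathbb Ee^{-xR}-1+gx\sim gAx^\beta$. For $1<\beta<2$, such an expansion is equivalent to $\mathbb ER=g$ together with the tail in Eq. (7) [19, Theorem 8.1.6]. As $F$ is decreasing, the monotone density theorem allows us to differentiate the expansion twice. This proves (ii).

Long times require a comparison principle, which will also give uniqueness. Let $X$ be the increasing $\theta$-stable process [20]. Its occupation density and its rate of jumps larger than $t$ are
$$U(t)=\frac{t^{\theta-1}}{\Gamma(\theta)},\qquad \Pi(t)=\frac{t^{-\theta}}{\Gamma(1-\theta)},\qquad\text{with }\ U*\Pi=1 .$$
Kill $X$ at rate $V(X)$, where $0\le V\le C(1+U^{\beta-1})$. Let $G_V(s,t)\le U(t-s)$ be the occupation density of the killed process started at $s$. By the Feynman-Kac formula,
$$d+U*(Vd)=U*f\quad\text{is solved by}\quad d(t)=\int G_V(s,t)\,f(ds).\tag{17}$$

This is the only solution that is $O(U)$ on bounded intervals. To see this, put $\chi=1-\beta(1-\theta)>0$, so that $V\le Ct^{\chi-\theta}$ on such an interval. The difference of two solutions obeys $|d|\le U*(V|d|)$. The $j$th iteration of this inequality multiplies the bound on $|d|$ by $Ct^\chi\,\Gamma(j\chi)/\Gamma(j\chi+\theta)$, which tends to zero.

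Write $G_V=G_V(0,\cdot)$. Applying Eq. (17) to $G_V-G_{\tilde V}$, with $f=(\tilde V-V)G_{\tilde V}$, shows that $G_V$ decreases when $V$ increases, and that
$$|G_V-G_{\tilde V}|\le U*\big(|V-\tilde V|\,G_{\tilde V}\big).\tag{18}$$
The probability $J_V(t)$ of passing the level $t$ alive satisfies
$$J_V(t)=\Pi*G_V(t)=1-\int_0^tVG_V\,ds,\qquad \int_0^tG_V\,ds=U*J_V(t).\tag{19}$$

By Laplace transformation, Eq. (5) is the case $\lambda=1$ of
$$v+U*(\lambda v+v^\beta)=xU.\tag{20}$$
Every nonnegative solution is at most $xU$. Let $\tilde v$ be a solution with parameters $\tilde x\ge x$ and $0\le\tilde\lambda\le\lambda$. Then $d=\tilde v-v$ solves Eq. (17) with
$$V=\tilde\lambda+\frac{\tilde v^\beta-v^\beta}{\tilde v-v},\qquad f=(\tilde x-x)\delta_0+(\lambda-\tilde\lambda)v,\tag{21}$$
where the quotient is read as $\beta v^{\beta-1}$ if $\tilde v=v$. Hence $0\le\tilde v-v\le U*f$. This proves uniqueness, and monotonicity in $x$ and $\lambda$.

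When $\tilde\lambda=\lambda=1$, the rate $V$ in Eq. (21) lies between $1+\beta v_x^{\beta-1}$ and $1+\beta v_{\tilde x}^{\beta-1}$. Comparing the left and right difference quotients of $H$, we obtain
$$H'(x)=\int_0^\infty G_{\tilde V_x}\,dt,\qquad \tilde V_x\equiv1+\beta v_x^{\beta-1}.\tag{22}$$

Solutions of Eq. (20) exist for every $\lambda>0$ by rescaling, and for $\lambda=0$ as a monotone limit. Call the latter $W_x$, and put $W=W_1$. Uniqueness gives
$$W_x(t)=\ell^pW(\ell t),\qquad \ell=x^{1/z_0},\qquad p=\frac\theta{\beta-1}=z_0+1-\theta .$$
Since $W_x(1)$ increases with $x$, the function $Y(t)=t^pW(t)$ is nondecreasing. It is positive because $W\sim U$ at the origin. From Eqs. (20) and (21) we also have
$$J(t)\equiv\Pi*W(t)=1-\int_0^tW^\beta ds,\qquad 0\le W_x-v_x\le U*W_x.\tag{23}$$

Suppose first that $\theta\ge\beta-1$, that is, $p\ge1$. Choose $t_1$ with $\int_0^{t_1}U\,dt=1/2$. Equation (23) gives
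$$H(x)\ge\tfrac12\int_0^{t_1}W_x\,dt=\tfrac12\,\ell^{p-1}\int_0^{\ell t_1}W\,dt .$$
For $p>1$, this grows at least as a power of $x$.

For $p=1$, we claim that $Y\to\infty$. Otherwise $U*J=\int_0^tW\asymp\ln t$, which forces $J(\infty)=0$. Then $J(t)=\int_t^\infty W^\beta=O(t^{-\theta})$, in contradiction with $J(t)\ge\Pi(t)\int_0^tW$. So in both cases $H(x)/\ln x\to\infty$. Equation (16), with $H'\le1$ and the monotonicity of $F$, proves the first assertion of (iii).

From here on $\theta<\beta-1$, so that $p<1$ and $0<z_0<\theta$. The generator of $X$ sends $t^z$ to $\Lambda(z)t^{z-\theta}$, because a beta integral gives
$$\int_0^\infty\big[(1+s)^z-1\big]\,\big(-d\Pi(s)\big)=\Lambda(z),\qquad 0<z<\theta .$$
Thus $\Lambda$ is strictly convex and increases from 0 to $\infty$. It follows that $z_1$ is well defined and $z_0<z_1<\beta z_0$, that is,
$$0<\alpha<\beta-1.\tag{24}$$

Let us find the limit of $Y$. The definition of $J$ reads
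$$t^{z_0}J(t)=\frac1{\Gamma(1-\theta)}\int_0^1Y(ts)\,s^{-p}(1-s)^{-\theta}ds .$$
The total weight on the right is $\Lambda(z_0)/z_0$. So $t^{z_0}J$ is nondecreasing and at most $\Lambda(z_0)Y(t)/z_0$. Since $p\beta=1+z_0$,
$$Y^\beta=-t^{1+z_0}J'\le z_0t^{z_0}J\le\Lambda(z_0)\,Y .$$
Hence $Y$ has a finite limit $Y_\infty$, and $t^{z_0}J\to\Lambda(z_0)Y_\infty/z_0$. In particular $J(\infty)=0$, so we also have $J(t)=\int_t^\infty W^\beta\sim Y_\infty^\beta t^{-z_0}/z_0$. Equating the two limits,
$$Y_\infty^{\beta-1}=\Lambda(z_0).\tag{25}$$

Equation (22) suggests killing $X$ at the rate $V=\beta W^{\beta-1}$. By Eq. (25), $t^\theta V(t)$ increases to $\beta\Lambda(z_0)=\Lambda(z_1)$. We now show that
$$J_V(t)\asymp(1+t)^{-z_1}.\tag{26}$$

Let $I(t)$ be the mean of $X^{z_1}$ at the first passage over $t$, with killed paths counted as zero. A jump from $s<t$ that passes $t$ lands at $s+(t-s)Z\le tZ$, where $Z\ge1$ has a Pareto distribution of index $\theta>z_1$. Therefore
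$$t^{z_1}J_V(t)\le I(t)\le C\,t^{z_1}J_V(t).\tag{27}$$
Dynkin's formula, whose terms are finite because $G_V\le U$, gives
$$I(t)=\int_0^t\big[\Lambda(z_1)s^{-\theta}-V\big]s^{z_1}G_V\,ds=\int_0^t\kappa(s)\,s^{z_1}\big(-dJ_V(s)\big),$$
where $\kappa=(Y_\infty/Y)^{\beta-1}-1$ decreases to zero. So $I$ is nondecreasing, and it is positive by Eq. (27). That equation also gives
$$I(2t)\le\big[1+2\kappa(t)\big]\,I(t).\tag{28}$$
A first consequence is $I(t)=t^{o(1)}$, so $J_V(t)=t^{-z_1+o(1)}$.

This estimate yields a rate of decay for $\kappa$. Compare $W$ with $W_x$ at $x=2^{z_0}<2$. The killing rate in Eq. (21) is then at least $\beta W^{\beta-1}$, so $W_x-W\le G_V$. Equivalently, $Y(2s)-Y(s)\le s^pG_V(s)$. Integrate this against $ds/s$ over $s>t\ge1$, where $V\ge s^{-\theta}/C$:
$$\big[Y_\infty-Y(2t)\big]\ln2\le C\int_t^\infty s^{z_0}\big(-dJ_V(s)\big)\le t^{z_0-z_1+o(1)} .$$
As $z_1>z_0$, the series $\sum_{j\ge0}\kappa(2^j)$ converges. By Eq. (28), $I$ is bounded, and Eq. (26) follows.

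It remains to restore the linear term of Eq. (20). Put $V_x=\beta W_x^{\beta-1}$, so that $J_{V_x}(t)=J_V(\ell t)$ by scaling. Since $t^pW_x$ is nondecreasing and $p<1$, we have $U*W_x\le Ct^\theta W_x$. Equations (23) and (25), with $0<\beta-1<1$, give
$$0\le W_x^{\beta-1}-v_x^{\beta-1}\le W_x^{\beta-1}\Big(1-\frac{v_x}{W_x}\Big)\le\Lambda(z_0)\,t^{-\theta}\cdot Ct^\theta .$$
So $|V_x-\tilde V_x|$ is bounded uniformly in $t$ and $x$. Applying Eq. (18) in both directions, and then Eqs. (19) and (26), we find for $\ell\ge1$
$$\int_0^1G_{\tilde V_x}dt\asymp\int_0^1G_{V_x}dt=\int_0^1U(1-s)\,J_V(\ell s)\,ds\asymp\ell^{-z_1}.$$
For the rest of the integral in Eq. (22), use $\tilde V_x\ge1$ and convolve Eq. (18) with $\Pi$:
$$\int_1^\infty G_{\tilde V_x}dt\le J_{\tilde V_x}(1)\le J_V(\ell)+C\int_0^1G_{V_x}dt\le C\ell^{-z_1}.$$
Since $\ell=x^{1/z_0}$, we have proved
$$H'(x)\asymp x^{-z_1/z_0}=x^{-1-\alpha}\qquad(x\to\infty).\tag{29}$$

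The rest of (iii) follows by monotonicity. Equation (29) makes $H(\infty)$ finite, so $\Pr(R=0)=e^{-gH(\infty)}>0$. By Eq. (16), $\int_x^\infty F\asymp x^{-1-\alpha}$. As $F$ is decreasing,
$$\frac1{Bx}\int_x^{Bx}F\,ds\le F(x)\le\frac2x\int_{x/2}^\infty F\,ds,$$
and a large fixed $B$ gives $F(x)\asymp x^{-2-\alpha}$.

Integrating Eq. (16) once more gives $\mathbb E[e^{-xR};R>0]\asymp x^{-\alpha}$. The choice $x=1/s$ yields $\Pr(0<R\le s)\le Cs^\alpha$. By this bound, the values $R>B/x$ contribute at most $Cx^{-\alpha}\int_B^\infty s^\alpha e^{-s}ds$ to the expectation. For large $B$ this is less than half of it, so $\Pr(0<R\le B/x)\ge x^{-\alpha}/C$. This completes the proof of Eq. (8).

Finally, the whole scaling function becomes elementary at the edge of condition (3). Fix $\theta<1/2$ and let $\beta-1$ increase to $\delta=\theta/(1-\theta)$. Then $x_1\equiv[(\beta-1)\int K^\beta]^{-1/(\beta-1)}$ tends to zero. Put $x=\xi x_1$ with $\xi$ fixed, and let $q(t)=x-\int_0^tv_x^\beta ds$, so that $q(\infty)=H(x)$. Equation (5) gives
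$$0\le q(t)K(t)-v_x(t)=\int_0^t\big[K(t-s)-K(t)\big]v_x^\beta(s)\,ds\le Cx^\beta K(t),$$
with $C$ independent of $\beta$. The last bound uses $v_x\le xK$, the convexity of $K$, and $K\asymp\min(t^{\theta-1},t^{-1-\theta})$. For $s<t/2$ the bracket is at most $C(s/t)K(t)$, and $sK^\beta(s)\le C$. The range $s>t/2$ contributes at most $Cx^\beta K^\beta(t)\min(t^\theta,1)\le Cx^\beta K(t)$.

The inequality $v_x\le qK$ gives $(q^{1-\beta})'\le(\beta-1)K^\beta$, so $q/x$ stays bounded below. Consequently $v_x=(1+o(1))\,qK$ uniformly in $t$, and integration gives $H/x_1\to\xi(1+\xi^\delta)^{-1/\delta}$. This function is known from critical branching with infinite variance [21]. Concavity allows us to differentiate, and $gH\to0$. For $w\equiv1$, Eq. (16) shows that the law of $\xi=\tau/(x_1\tau_0)$ tends to the one with density
$$\frac{(1+\delta)\,\xi^{\delta-1}}{(1+\xi^\delta)^{2+1/\delta}} .\tag{30}$$
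Its two exponents, $1-\delta$ and $2+\delta$, add up to 3. By Eq. (24), their sum is smaller than 3 throughout the interior of the double power-law range.

For the value $\beta\simeq1.2$ measured from the rates in Ref. [2], that range corresponds to Omori exponents between $7/6$ and $6/5$. The short-time exponent is then 0.8, and the long-time exponent covers the interval from 2.2 down to 2. The ends of this interval are the two estimates, $\alpha\simeq0.2$ and $\alpha\simeq0$, given in that reference.

This comparison is not a fit. The reported time exponents, 0.9 and 2.2, slightly exceed the bound on the sum. The exponent in Eq. (14) is small for these parameters, so the limit may be approached slowly. Our local law is exponential, so the gamma shape seen in quiet periods is not reproduced. The case $\theta\le1-a/b$ is not covered.

In conclusion, nearly critical triggering is sufficient to produce the unified scaling law and the rate fluctuations behind it. The two exponents that had been read from the data are fixed by the Gutenberg-Richter, productivity and Omori laws, through $\beta=b/a$ and Eq. (9). These relations can be tested with independent estimates of $a$, $b$ and $\theta$.
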